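\documentclass[12pt,centertags]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DG}{\mathcal{D}}
\newcommand{\dvh}{\dv_H}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\title[$C^{1,\alpha}$-regularity on the Heisenberg group]{A short proof of $C^{1,\alpha}$-regularity for quasilinear equations on the Heisenberg group}
\author{Claude}
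\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mukherjee's theorem that bounded weak solutions of quasilinear equations with Orlicz growth on the Heisenberg group have H\"older continuous horizontal gradient. The sub-elliptic equation is never differentiated, and no gradient bound is needed in advance. One comparison lemma, applied twice, reduces the theorem to the classical estimate for autonomous equations in Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

For degenerate quasilinear equations with Orlicz growth in Euclidean space, H\"older continuity of the gradient was proved by Lieberman \cite{Lieb} in 1991. On the Heisenberg group $\hh^n$ the same question took much longer, because differentiating the equation produces the vertical derivative $Tu$, which the energy does not control. Capogna \cite{Cap} settled the case of quadratic growth. For $p$-growth, after results for restricted ranges of $p$ such as \cite{Dom,MZZ}, Zhong \cite{Zhong} proved Lipschitz continuity for $p>1$ and $C^{1,\alpha}$-regularity for $p\ge2$. Mukherjee and Zhong \cite{MZ} treated $1<p<2$. Mukherjee \cite{Muk0,Muk} then obtained the full counterpart of Lieberman's theorem, and it is this result that we reprove.

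The equation is
\begin{equation}\label{eq}
\dvh A(x,u,\X u)+B(x,u,\X u)=0
\end{equation}
in a domain $\Om\subset\hh^n$, $n\ge1$, where $\X u$ is the horizontal gradient. Its growth is described by a function $g\in C([0,\infty))\cap C^1((0,\infty))$, positive on $(0,\infty)$, with $g(0)=0$ and
\begin{equation}\label{g}
0<\delta\le \frac{tg'(t)}{g(t)}\le g_0\qquad\text{for }t>0 .
\end{equation}
We put $F(t)=g(t)/t$ and $G(t)=\int_0^tg(s)\,ds$. The field $A(x,z,p)$ is continuous, and $C^1$ in $p$ for $p\neq0$ with $D_pA$ symmetric. Let $d$ be the Carnot--Carath\'eodory distance. We assume that, for some $L,L'\ge1$, $\alpha\in(0,1]$ and $M_0>0$,
\begin{equation}\label{str}
\begin{aligned}
&F(|p|)|\xi|^2\le\inp{D_pA(x,z,p)\xi}{\xi}\le LF(|p|)|\xi|^2,\\
&|A(x,z,p)-A(y,w,p)|\le L'\big(1+g(|p|)\big)\big(d(x,y)^\alpha+|z-w|^\alpha\big),\\
&|B(x,z,p)|\le L'\big(1+g(|p|)\big)|p|
\end{aligned}
\end{equation}
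whenever $x,y\in\Om$ and $|z|,|w|\le M_0$. Section \ref{rem} comments on the wording of these hypotheses. The main result is Theorem 1.2 of \cite{Muk}.

\begin{Thm}\label{main}
Assume \eqref{g} and \eqref{str}. There is $\beta=\beta(n,\delta,g_0,\alpha,L)\in(0,1)$ such that every weak solution $u\in HW^{1,G}(\Om)$ of \eqref{eq} with $|u|\le M_0$ belongs to $C^{1,\beta}_\loc(\Om)$. For each open $\Om'\Subset\Om$,
\[
\|\X u\|_{C^{0,\beta}(\Om')}\le C\big(n,\delta,g_0,\alpha,L,L',M_0,g(1),\dist(\Om',\partial\Om)\big).
\]
\end{Thm}

H\"older norms on $\hh^n$ are taken with respect to $d$. We also recover Theorem 1.3 of \cite{Muk}. There it is the principal step towards Theorem \ref{main}; here it is a consequence.

\begin{Thm}\label{hom}
Assume \eqref{g}. Let $A=A(p)$ satisfy the first line of \eqref{str} and $|A(p)|\le Lg(|p|)$, and let $u\in HW^{1,G}(\Om)$ be a weak solution of $\dvh A(\X u)=0$. Then $\X u$ is locally H\"older continuous. There are $\sigma\in(0,1)$ and $C$, depending only on $n,g_0,L$, such that for $B_{r_0}\subset\Om$ and $0<r<r_0/2$,
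\begin{equation}\label{homest}
\max_{1\le l\le 2n}\fint_{B_r}G\big(|X_lu-\{X_lu\}_{B_r}|\big)\le C\Big(\frac r{r_0}\Big)^\sigma\fint_{B_{r_0}}G(|\X u|).
\end{equation}
\end{Thm}

The proof in \cite{Muk} regularizes the equation and uses \cite{Cap} to differentiate it. It then needs the Lipschitz bound of \cite{Muk0}, Zhong's mixed Caccioppoli inequalities for $\X u$ and $Tu$, further weighted inequalities for a double truncation of $X_lu$, a De Giorgi alternative, and a Campanato perturbation argument. The later work known to us, including the survey \cite{CCZ}, the step two theory \cite{CM} and the excess decay estimates \cite{MS}, also rests on Zhong's method.

We use none of these steps. We choose a ball on which the distance of $u$ from affine functions, divided by the radius to the power $1+\beta$, is nearly as large as possible. After rescaling this ball to unit size, the solution $v$ is within $Cr$ of an affine function on every nearby ball of radius $r\in[1,R]$. If $z$ is vertical, then $z^N$ has length of order $\sqrt N$, and affine functions are invariant under $z$. Hence one of any $N$ consecutive increments $v(xz^{i+1})-v(xz^i)$ is at most $C/\sqrt N$. Thus the set where the solution $v(\cdot\,z)$ exceeds the solution $v$ by a fixed amount contains no large ball. A comparison lemma for such sets shows that $v$ is almost independent of the vertical variable. The same lemma then shows that $v$ is close to a solution of a Euclidean equation. That solution is too close to an affine function for our choice of ball, unless the ball was not small to begin with.

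The only regularity theorems quoted are Euclidean: the De Giorgi--Nash theorem, and Lieberman's estimate for $\dv A(\nabla U)=0$ (Theorem \ref{lieb}). On $\hh^n$ we quote only basic geometry and the Sobolev and Poincar\'e inequalities.

Several ideas are borrowed. The choice of an extremal ball follows Simon \cite{Simon}. Vertical translates of solutions are basic in \cite{Cap,Dom}. Comparing a solution with its translates is the sliding method \cite{BN}, and proving invariance under the centre first is familiar from Liouville theorems on nilpotent groups \cite{Mar}. Lemma \ref{narrow} is a quantitative relative of the comparison principles in narrow domains, for which see \cite{FMS}. The normalization in Section \ref{orl} uses the shifted functions of \cite{DE}. Section \ref{holder} is De Giorgi's classical argument, as in \cite{LU,Lieb}.

Section \ref{prelim} fixes notation and collects the Euclidean facts. Section \ref{holder} proves H\"older continuity of solutions. The new argument is in Section \ref{decay}, and both theorems are deduced in Section \ref{final}.

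\section{Preliminaries}\label{prelim}

Decreasing $\delta$ and increasing $g_0$, we assume $\delta\le1\le g_0$. A constant is \emph{structural} if it depends only on $n,\delta,g_0,L$. Unless stated otherwise, $c$ and $C$ are positive structural constants.

\subsection{Heisenberg group}
We write points of $\hh^n$ as $x=(x',t)\in\R^{2n}\times\R$, with product
\[
(x',t)(y',s)=\Big(x'+y',\ t+s+\tfrac12\sum_{i=1}^n(x_iy_{n+i}-x_{n+i}y_i)\Big)
\]
and dilations $r\circ x=(rx',r^2t)$. The left invariant fields $X_i=\partial_i-\frac12x_{n+i}\partial_t$ and $X_{n+i}=\partial_{n+i}+\frac12x_i\partial_t$ define $\X u=(X_1u,\dots,X_{2n}u)$ and $\dvh a=\sum_iX_ia_i$.

The distance $d$ is geodesic, left invariant and homogeneous under dilations. On bounded sets it lies between multiples of $|x-y|$ and $|x-y|^{1/2}$. Its balls $B_r(x)$ have Lebesgue measure $c(n)r^Q$, where $Q=2n+2$. The centre is $0$ unless another is specified. The ball $B_r(x)$ projects onto $x'+D_r$, where $D_r=\{y\in\R^{2n}:|y|<r\}$, and $d((x',0),0)=|x'|$. A vertical element $z=(0,t)$ is central, and
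\begin{equation}\label{sqrt}
d(xz^i,x)=\sqrt i\;d(z,0)\qquad(i=0,1,2,\dots).
\end{equation}

We write $\{w\}_E=\fint_Ew$. We use the Sobolev inequality $\|w\|_{L^{Q/(Q-1)}}\le C\|\X w\|_{L^1}$ for compactly supported $w$, and the Poincar\'e inequality $\int_{B_r}|w-\{w\}_{B_r}|\le Cr\int_{B_r}|\X w|$; see \cite{HK}. The latter gives, on any ball and for $k>0$,
\begin{equation}\label{poin}
k\min\big\{|B_r\cap\{w=0\}|,\ |B_r\cap\{w\ge k\}|\big\}\le Cr\int_{B_r}|\X w|.
\end{equation}

An \emph{affine function} is one of the form $\ell(x)=\ell(0)+q\cdot x'$, and $q=\X\ell$ is its slope. The \emph{excess} of a bounded continuous function $v$ is
\[
E_v(x,r)=\frac1r\,\min_{\ell\text{ affine}}\ \sup_{B_r(x)}|v-\ell|.
\]
Let $q_v(x,r)$ be the slope of a minimizer. Since $r|\X\ell|\le\sup_{B_r(x)}|\ell|$ for every affine $\ell$,
\begin{equation}\label{slope}
\begin{aligned}
r|q_v(x,r)|&\le2\osc_{B_r(x)}v,\\
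|q_v(x,r)-q_v(y,s)|&\le E_v(x,r)+2E_v(y,s)\quad\text{if }B_r(x)\subset B_s(y),\ s\le2r.
\end{aligned}
\end{equation}

\subsection{Orlicz growth and normalized equations}\label{orl}
A \emph{growth function} is a function $h$ that satisfies the hypotheses on $g$ and has $h(1)=1$. We always write $H(t)=th(t)$. By \eqref{g}, $h(st)$ lies between $s^\delta h(t)$ and $s^{g_0}h(t)$, and $H'\le(1+g_0)h$. Each of $t$, $t^{1+\delta}$ and $h(t)$ is at most $1+H(t)$. Separating the cases $s\le\eps t$ and $s>\eps t$ gives
\begin{equation}\label{young}
s\,h(t)\le\eps H(t)+\eps^{-g_0}H(s)\qquad(0<\eps\le1).
\end{equation}
For $s>0$, $h_s(t)=h(st)/h(s)$ is again a growth function.

The space $HW^{1,H}$ consists of the functions $v$ with $H(|v|)+H(|\X v|)$ integrable, and $HW^{1,G}$ is defined likewise. Note that $G(t)\le tg(t)\le(1+g_0)G(t)$. By mollification, the equations below can be tested with bounded, compactly supported functions of the energy space. Boundedness is unnecessary when there is no lower order term.

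Call a field $A_0=A_0(p)$ \emph{admissible} if it has the regularity and symmetry assumed of $A$ and satisfies the first line of \eqref{str}. For $t\le s$ we have $(t/s)^{g_0}\le F(t)/F(s)\le(t/s)^{\delta-1}$. Integrating $DA_0$ along a segment therefore gives the usual inequalities
\begin{equation}\label{mono}
\begin{aligned}
\inp{A_0(p)-A_0(\bar p)}{p-\bar p}&\ge cF(|p|+|\bar p|)\,|p-\bar p|^2,\\
|A_0(p)-A_0(\bar p)|&\le CF(|p|+|\bar p|)\,|p-\bar p|.
\end{aligned}
\end{equation}
We shall subtract from a solution an affine function of slope $q$ and divide by a number $\lambda>0$. This leads to the \emph{normalized field} $\A$ and its growth function $h$:
\begin{equation}\label{norm}
\A(p)=\frac{A_0(q+\lambda p)-A_0(q)}{\lambda F(\mu)},\qquad h(t)=\frac{tF(|q|+\lambda t)}{F(\mu)},\qquad \mu=|q|+\lambda .
\end{equation}
Here $h$ is indeed a growth function, because $th'(t)/h(t)$ is a convex combination of $1$ and a value of $sg'(s)/g(s)$. No structural constant depends on $q$ or $\lambda$.

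\begin{Lem}\label{field}
A normalized field is strictly monotone, and satisfies $\inp{\A(p)}{p}\ge cH(|p|)$ and $|\A(p)|\le Ch(|p|)$. For all $T\ge1$ and $p,\bar p\in\R^{2n}$,
\begin{equation}\label{point}
|p-\bar p|\le2T^{-\delta}\big(1+H(|p|)+H(|\bar p|)\big)+CT^{2g_0+1}\inp{\A(p)-\A(\bar p)}{p-\bar p}.
\end{equation}
\end{Lem}

\begin{proof}
The first assertions follow from \eqref{mono}, since $|q|+|q+\lambda p|$ and $|q|+\lambda|p|$ agree up to a factor $2$. In \eqref{point}, the first term on the right suffices if $|p-\bar p|\le1/T$ or $\max\{|p|,|\bar p|\}\ge T$. Otherwise $s=|q+\lambda p|+|q+\lambda\bar p|$ satisfies $s\ge\lambda/T$ and $|q|-\lambda T\le s\le2T\mu$. Hence $s/\mu$ lies between $(3T^2)^{-1}$ and $3T^2$, so $F(s)\ge cT^{-2g_0}F(\mu)$. By \eqref{mono}, the inner product is then at least $cT^{-2g_0}|p-\bar p|^2\ge cT^{-2g_0-1}|p-\bar p|$.
\end{proof}

\begin{Def}
Given a normalized field $\A$, an \emph{$\eps$-solution} in an open set $U$ is a continuous $v\in HW^{1,H}_\loc(U)$ such that $\dvh(\A(\X v)+f)+b=0$ weakly in $U$, for some measurable $f,b$ with
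\[
|f|\le\eps\big(1+h(|\X v|)\big),\qquad|b|\le\eps\big(1+H(|\X v|)\big).
\]
\end{Def}

This property is preserved by left translations and by adding constants.

\subsection{Euclidean results}
The following is the case $A=A(p)$, $B=0$ of \cite[Theorem 1.7]{Lieb}; see \cite{Ant} for a recent account. The bound is linear in $s=\sup|U|$ because the theorem can be applied to $U/s$, with the field $A_0(sp)/g(s)$ and the function $g(st)/g(s)$.

\begin{Thm}[Lieberman]\label{lieb}
Let $A_0$ be admissible and let $U\in W^{1,G}(D_1)$ be a bounded weak solution of $\dv A_0(\nabla U)=0$ in $D_1\subset\R^{2n}$. Then $[\nabla U]_{C^{0,\gamma}(D_{1/2})}\le C\sup_{D_1}|U|$, with $\gamma\in(0,1)$ and $C$ structural.
\end{Thm}

We need a standard consequence. Its first part is the bounded slope argument \cite{HS}. Its second part separates a degenerate and a nondegenerate regime in the usual way; compare \cite{MS}.

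\begin{Lem}\label{euc}
Let $\A$ be a normalized field, $\rho\ge8$ and $\phi\in C^2(\overline D_\rho)$. There is a weak solution of $\dv\A(\nabla\psi)=0$ in $D_\rho$, with $\psi=\phi$ on $\partial D_\rho$, whose Lipschitz constant is at most $C\rho\|\phi\|_{C^2}$. For some affine $\ell$ and a structural $\gamma>0$,
\begin{equation}\label{eucdecay}
\sup_{D_1}|\psi-\ell|\le C\rho^{-1-\gamma}\sup_{D_\rho}|\phi| .
\end{equation}
\end{Lem}

\begin{proof}
The Browder--Minty theorem gives a solution $\psi\in\phi+W^{1,G}_0(D_\rho)$. Strict monotonicity gives the comparison principle, so $|\psi|\le\sup|\phi|$. For $x,y\in\partial D_\rho$ we have $|x-y|^2=2(\rho^2-x\cdot y)$. Thus the affine solutions
\[
x\mapsto\phi(y)+\nabla\phi(y)\cdot(x-y)\pm C\|\phi\|_{C^2}(\rho^2-x\cdot y)
\]
are barriers at $y$, and $|\psi(x)-\phi(y)|\le C\rho\|\phi\|_{C^2}|x-y|$ for $x\in D_\rho$. Comparing $\psi$ with $\psi(\cdot+e)$ on $D_\rho\cap(D_\rho-e)$ gives the Lipschitz bound.

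With $q,\lambda$ as in \eqref{norm}, the function $U(y)=q\cdot y+\lambda\rho^{-1}\psi(\rho y)$ solves $\dv A_0(\nabla U)=0$ in $D_1$, and $|U-q\cdot y|\le\omega:=\lambda\rho^{-1}\sup|\phi|$. For \eqref{eucdecay} it suffices to show $[\nabla U]_{C^{0,\gamma}(D_{1/8})}\le C\omega$. Theorem \ref{lieb} gives the bound $C(|q|+\omega)$ on $D_{1/2}$, which is enough if $\omega\ge c_0|q|$. If $\omega<c_0|q|$, the same bound and the mean value theorem give
\[
|\nabla U-q|\le(2c_0/s+Cs^\gamma)|q|\quad\text{in }D_{1/4},\qquad0<s\le1/4 .
\]
Choose $s$ and then $c_0\le 1$ so that the right side is at most $|q|/2$. Then $U-q\cdot y$ and its difference quotients solve, locally in $D_{1/4}$, linear divergence form equations with structural ellipticity ratio. Caccioppoli's inequality gives $\|\nabla U-q\|_{L^2(D_{1/5})}\le C\omega$. The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} bounds an interior H\"older norm of a solution of such an equation by its $L^2$ norm. Applied to the difference quotients, it gives the claim, after decreasing $\gamma$.
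\end{proof}

\section{H\"older continuity of weak solutions}\label{holder}

For a growth function $h$ and $\Lambda\ge1$, let $\DG(h,\Lambda)$ be the set of $v\in HW^{1,H}_\loc(B_1)$ for which there are measurable $a,b$ with $\dvh a+b=0$ weakly and
\[
\inp{a}{\X v}\ge\Lambda^{-1}H(|\X v|)-\Lambda,\qquad|a|\le\Lambda\big(1+h(|\X v|)\big),\qquad|b|\le\Lambda\big(1+H(|\X v|)\big).
\]
If $v\in\DG(h,\Lambda)$ and $0<r\le1\le s$, then replacing $a,b$ by $\pm a/h(s)$, $\pm rb/h(s)$ shows that
\begin{equation}\label{scale}
\pm\frac{v(r\circ x)}{rs}+\text{const}\ \in\ \DG\big(h_s,\Lambda\max\{1,rs\}\big).
\end{equation}
The factor $\max\{1,rs\}$ enters only the bound for $b$.

\begin{Lem}\label{dg}
There are $\theta_0,\tau\in(0,1)$ and $C$, depending only on $n,\delta,g_0,\Lambda$, such that the following hold for $v\in\DG(h,\Lambda)$.
\begin{enumerate}
\item[(a)] Suppose that $v\le1$ or that $b=0$. If $\int_{B_{1/2}\cap\{v>0\}}(1+H(v))\le\theta_0$, then $v\le1/2$ in $B_{1/4}$.
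\item[(b)] If $|v|\le1$, then $\int_{B_{1/2}}H(|\X v|)\le C$ and $\osc_{B_r}v\le Cr^\tau$ for $0<r\le1$.
\end{enumerate}
\end{Lem}

\begin{proof}
In this proof constants may depend on $\Lambda$. Let $w=(v-k)^+$ with $k\ge-2$, and let $0\le\eta\le1$ be a cut-off function. If $v\le1$, test the equation with $\eta^{1+g_0}(\exp(2\Lambda^2w)-1)$; the derivative of the exponential absorbs the term $\Lambda H(|\X v|)$ coming from $b$. If $b=0$, test with $\eta^{1+g_0}w$. In both cases,
\[
\int_{\{w>0\}}\eta^{1+g_0}H(|\X v|)\le C\int_{\{w>0\}}\Big(\eta^{1+g_0}+\eta^{g_0}w|\X\eta|\big(1+h(|\X v|)\big)\Big).
\]
Using \eqref{young} with $\eps$ a small multiple of $\eta$, we get
\begin{equation}\label{cacc}
\int\eta^{1+g_0}H(|\X w|)\le C\big(1+\|\X\eta\|_\infty\big)^{1+g_0}\int_{\{\eta w>0\}}\big(1+H(w)\big).
\end{equation}

(a) Put $w_j=(v-\frac12+2^{-j-1})^+$, $r_j=\frac14+2^{-j-2}$ and $Y_j=\int_{B_{r_j}\cap\{w_j>0\}}(1+H(w_j))$. Take $\eta$ supported in $B_{r_j}$, equal to $1$ on $B_{r_{j+1}}$, with $|\X\eta|\le C2^j$. By \eqref{young} and \eqref{cacc}, the function $W=\eta^{1+g_0}H(w_j)$ satisfies $\int|\X W|\le C^{j+1}Y_j$. Where $w_{j+1}>0$ we have $w_j\ge2^{-j-2}$. So the H\"older and Sobolev inequalities give
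\[
Y_{j+1}\le C^{j+1}\int W\le C^{j+1}Y_j^{1+1/Q}.
\]
Hence $Y_j\to0$ if $Y_0$ is small enough.

(b) The energy bound is \eqref{cacc} with $k=-2$. Fix $r\le1$ and put $\omega=\osc_{B_r}v$ and $M=\sup_{B_r}v$. Changing the sign of $v$ if necessary, we may assume $v\le M-\omega/2$ on at least half of $B_{r/2}$. Suppose $\omega\ge2^{N+1}r$, with $N$ to be fixed. By \eqref{scale}, the functions
\[
v_i(x)=1-2^i\big(M-v(r\circ x)\big)/\omega,\qquad1\le i\le N+1,
\]
lie in classes $\DG$ with the same $\Lambda$. They satisfy $v_i\le1$ and $v_{i+1}=2v_i-1$, and $v_i\le0$ on at least half of $B_{1/2}$. By \eqref{cacc}, $\int_{B_{1/2}}|\X v_i^+|^{1+\delta}\le C$. The sets $V_i=B_{1/2}\cap\{0<v_i<1/2\}$ are disjoint, so $|V_i|\le C/N$ for some $i\le N$. For this $i$, apply \eqref{poin} to $\min\{v_i^+,1/2\}$ and use H\"older's inequality:
\[
|B_{1/2}\cap\{v_{i+1}>0\}|\le C\int_{V_i}|\X v_i|\le CN^{-\delta/(1+\delta)}.
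\]
Fix $N$ so that this is at most $\theta_0/2$. By (a), $v_{i+1}\le1/2$ in $B_{1/4}$. Thus, whether or not $\omega\ge2^{N+1}r$,
\[
\osc_{B_{r/4}}v\le(1-2^{-N-2})\osc_{B_r}v+2^{N+1}r .
\]
Iterating this inequality proves (b).
\end{proof}

\begin{Cor}\label{local}
There are structural $\eps_0,\tau\in(0,1)$ and $C$ with the following property. If $v$ is an $\eps$-solution in $B_1(x)$ with oscillation at most $K$, where $1\le K\le\eps_0/\eps$, then
\[
\osc_{B_r(x)}v\le CKr^\tau\quad(0<r\le1),\qquad\int_{B_{1/2}(x)}H(|\X v|)\le CK^{1+g_0}.
\]
\end{Cor}

\begin{proof}
Take $a=\A(\X v)+f$. By Lemma \ref{field} and the scaling in \eqref{scale}, $(v(x\,\cdot)-v(x))/K$ lies in $\DG(h_K,\Lambda)$ with $\Lambda$ structural, since the coefficient in the bound for $b$ becomes $\eps K\le\eps_0$. Apply Lemma \ref{dg}(b).
\end{proof}

\section{Decay of the excess}\label{decay}

In this section $\A$ is a normalized field and $\tau$ is the exponent of Corollary \ref{local}.

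\subsection{The comparison argument}
The next lemma says that if one solution exceeds another only on a set containing no large ball, then it does so by very little.

\begin{Lem}\label{narrow}
There is a structural $m$ with the following property. Let $K\ge2$ and $S\ge K^m$. Let $w\ge0$ be continuous on $B_{2S}(x_0)$, and suppose that $w=v_1-v_2$ in $U=\{w>0\}$, where $v_1,v_2$ are $(1/S)$-solutions in $U$. Put $\Phi=1+H(|\X v_1|)+H(|\X v_2|)$ in $U$ and $\Phi=0$ elsewhere. Assume that for every $x\in B_S(x_0)$,
\begin{enumerate}
\item[(i)] $w$ has a zero in $B_K(x)$;
\item[(ii)] $\osc_{B_r(x)}w\le Kr^\tau$ for $0<r\le1$;
\item[(iii)] $\int_{B_{1/2}(x)}\Phi\le K$.
\end{enumerate}
Then $w(x_0)\le1/K$.
\end{Lem}

\begin{proof}
We may take $x_0=0$. The letter $P$ denotes a power of $K$ whose exponent is structural and independent of $m$. It may change at each occurrence, and it absorbs structural constants because $K\ge2$. Let $\kappa=\delta/(2g_0+2)$ and $J=\lceil(Q+1)/\kappa\rceil$, and put $s=1/((J+1)K)$. For $1\le j\le J+1$ define
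\[
\rho_j=4^{-j}S,\qquad w_j=(w-js)^+,\qquad U_j=B_{\rho_j}\cap\{w_j>0\},\qquad I_j=\int_{U_j}\Phi .
\]
For large $m$ we have $\rho_{J+1}\ge2K$. By (i) and (ii), $w\le P$ in $B_{\rho_1}$. By (iii) and a covering argument,
\begin{equation}\label{cover}
I_1\le PS^Q,\qquad\int_{B_{2K}(y)}\Phi\le P\quad\text{for }y\in B_{\rho_1}.
\end{equation}

Fix $j\le J$. We first bound $\X w_j$ from above. Take a cut-off function $\eta$ supported in $B_{\rho_j}$, equal to $1$ on $B_{\rho_j/2}$, with $|\X\eta|\le C/S$. Then $\eta w_j$ has compact support in $U$. Test both equations with it and subtract:
\begin{align*}
\int\eta\inp{\A(\X v_1)-\A(\X v_2)}{\X w_j}
={}&-\int w_j\inp{\A(\X v_1)-\A(\X v_2)}{\X\eta}\\
&-\int\inp{f_1-f_2}{\X(\eta w_j)}+\int(b_1-b_2)\eta w_j .
\end{align*}
Each integrand on the right vanishes outside $U_j$ and, by \eqref{young}, is bounded by $P\Phi/S$. The integrand on the left is nonnegative. So \eqref{point} with $T=S^{1/(2g_0+2)}$ gives
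\begin{equation}\label{upper}
\int_{B_{\rho_j/2}}|\X w_j|\le\big(2T^{-\delta}+PT^{2g_0+1}/S\big)I_j\le PS^{-\kappa}I_j .
\end{equation}

Next we bound $\X w_j$ from below. Let $x\in U_{j+1}$, let $y\in B_K(x)$ be a zero of $w$, and define $r$ by $Kr^\tau=s/2$. By (ii), $w_j\ge s/2$ on $B_r(x)$ and $w_j=0$ on $B_r(y)$. Both balls lie in $B_{2K}(x)\subset B_{\rho_j/2}$, and $r\ge1/P$. Hence \eqref{poin} gives
\begin{equation}\label{lower}
1\le P\int_{B_{2K}(x)}|\X w_j|\qquad\text{for every }x\in U_{j+1}.
\end{equation}

Multiply \eqref{lower} by $\Phi(x)$ and integrate over $U_{j+1}$. By Fubini's theorem, \eqref{cover} and \eqref{upper},
\[
I_{j+1}\le P\int_{B_{\rho_j/2}}|\X w_j(y)|\Big(\int_{B_{2K}(y)}\Phi\Big)dy\le PS^{-\kappa}I_j .
\]
If $w(0)>1/K$, then $0\in U_{J+1}$. In that case \eqref{lower} and \eqref{upper} with $j=J$, followed by $J-1$ uses of the last inequality, yield
\[
1\le PS^{-\kappa}I_J\le PS^{-J\kappa}I_1\le P/S .
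\]
This is false when $m$ is large enough.
\end{proof}

\subsection{Reduction to the Euclidean equation}

\begin{Prop}\label{flat}
There is a structural $R\ge2$ with the following property. Let $v$ be a $(1/R)$-solution in $B_{2R}$ such that $|v|\le1$ in $B_1$ and
\begin{equation}\label{zyg}
E_v(x,r)\le16\qquad\text{for all }x\in B_R,\ 1\le r\le R .
\end{equation}
Then $E_v(0,1)\le1/2$.
\end{Prop}

\begin{proof}
\emph{Step 1: local bounds.} Let $2\le S\le R/2$ and $x\in B_S$. Apply \eqref{slope} along a chain of at most $C\log S$ balls
\[
B_1\subset\dots\subset B_{2S}\supset B_S(x)\supset\dots\supset B_1(x),
\]
in which consecutive radii differ by a factor at most $2$. By \eqref{zyg} we get $|q_v(x,1)|\le C\log S$, and hence $\osc_{B_1(x)}v\le C\log S$. For large $R$, Corollary \ref{local} applies. Thus for $x\in B_S$ and $0<r\le1$,
\begin{equation}\label{log}
\osc_{B_r(x)}v\le Cr^\tau\log S,\qquad\int_{B_{1/2}(x)}H(|\X v|)\le C(\log S)^{1+g_0}.
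\end{equation}
We shall use Lemma \ref{narrow} with $K=K(S)=(\log S)^{2+g_0}$. For large $S$ we have $K\ge16$ and $K^m\le S$, and $K$ exceeds any prescribed multiple of $(\log3S)^{1+g_0}$.

\smallskip
\emph{Step 2: $v$ is almost independent of $t$.} We claim that for each $S_0\ge1$, if $R$ is large enough in terms of $S_0$ and $n,\delta,g_0,L$, then
\begin{equation}\label{vert}
|v(x',t)-v(x',0)|\le1/8\qquad\text{for all }(x',t)\in B_{S_0}.
\end{equation}
Fix such a point and put $x_0=(x',0)$ and $z=(0,t)$, so that $d(z,0)<2S_0$. Let $S=R/8$. For either choice of sign, define on $B_{2S}(x_0)$
\[
w(y)=\Big(\pm\big(v(yz)-v(y)\big)-\tfrac1{16}\Big)^+ .
\]
For large $R$ the points $y$ and $yz$ lie in $B_{3S}$. Since $z$ is central, $v(\cdot\,z)$ is a left translate of $v$. So $w$ is a difference of two $(1/S)$-solutions where it is positive. Conditions (ii) and (iii) of Lemma \ref{narrow} follow from \eqref{log}.

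To check (i), fix an integer $N=N(S_0)\ge1$ with $64\sqrt NS_0\le N/16$, and put $r=2\sqrt NS_0$. For large $R$ we have $r\le K(S)\le R$. Let $y\in B_S(x_0)$. By \eqref{sqrt}, the points $y,yz,\dots,yz^N$ lie in $B_r(y)$. An affine function takes the same value at all of them, so \eqref{zyg} gives
\[
\Big|\sum_{i=0}^{N-1}\big(v(yz^{i+1})-v(yz^i)\big)\Big|=|v(yz^N)-v(y)|\le32r\le N/16 .
\]
Hence $w(yz^i)=0$ for some $i<N$, which is (i). Lemma \ref{narrow} gives $w(x_0)\le1/16$ for both signs, and \eqref{vert} follows.

\smallskip
\emph{Step 3: $v$ is close to a Euclidean solution.} We choose structural numbers $\rho$, $S$ and $R$, in this order. By \eqref{log}, $|v|\le C\rho\log\rho$ in $B_{\rho+1}$, and $v(\cdot,0)$ has on $D_{\rho+1}$ a modulus of continuity depending only on $\rho$ and $n,\delta,g_0,L$. Mollifying $v(\cdot,0)$, we find $\phi$ such that on $\overline D_\rho$
\[
|\phi-v(\cdot,0)|\le1/8,\qquad|\phi|\le C\rho\log\rho,\qquad\|\phi\|_{C^2}\le C(\rho).
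\]
Let $\psi$ and $\ell$ be given by Lemma \ref{euc}, and fix $\rho\ge8$ so large that
\begin{equation}\label{psiflat}
\sup_{D_1}|\psi-\ell|\le C\rho^{-\gamma}\log\rho\le1/8 .
\end{equation}
Regard $\psi$ as a function on the cylinder $Z=D_\rho\times\R\subset\hh^n$, independent of $t$. Then $\X\psi=\nabla\psi$ and $\dvh\A(\X\psi)=0$ in $Z$. Also, $\psi$ is Lipschitz for $d$ with a structural constant.

Let $x_0\in B_1$. For either sign, define on $B_{2S}(x_0)\subset B_{3S}$
\[
w=\Big(\pm(v-\psi)-\tfrac14\Big)^+\ \text{ in }Z,\qquad w=0\ \text{ outside }Z .
\]
Given $S$, take $R\ge6S$ so large that \eqref{vert} holds with $S_0=3S$. Then $|v-\psi|\le1/4$ on $\partial Z\cap B_{3S}$, so $w$ is continuous. Every ball of radius $2\rho$ contains a point outside $Z$, which gives (i) for large $S$. Conditions (ii) and (iii) follow, for large $S$, from \eqref{log} and the Lipschitz bound for $\psi$; in (ii) we use that a ball meeting both $Z$ and its complement meets $\partial Z$. Fix such an $S\ge\rho$, and then $R$.

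Lemma \ref{narrow} gives $w(x_0)\le1/8$. Thus $|v-\psi|\le3/8$ in $B_1$, and \eqref{psiflat} gives $|v-\ell|\le1/2$ in $B_1$.
\end{proof}

\section{\texorpdfstring{$C^{1,\alpha}$}{C1,alpha}-regularity of weak solutions}\label{final}

\subsection{The scaling argument}
Let $u$ be as in Theorem \ref{main}. We write $C_*$ for constants with the dependence allowed in its estimate. Given $x_*\in\Om'$, put $r_*=\frac14\min\{1,\dist(\Om',\partial\Om)\}$ and replace $u$ by $u(x_*(r_*\circ x))/r_*$. This preserves \eqref{str}, with $M_0/r_*$ in place of $M_0$. So we may assume $B_4\subset\Om$, and it suffices to bound $\|\X u\|_{C^{0,\beta}(B_{1/8})}$.

By \eqref{str} and \eqref{mono}, with $a=A(\cdot,u,\X u)-A(0,0,0)$, we have $u(x\,\cdot)\in\DG(g/g(1),C_*)$ for all $x\in B_3$. Divide by $1+M_0$, using \eqref{scale}, and apply Lemma \ref{dg}(b). We find that $u$ has a continuous representative and
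\begin{equation}\label{nu}
\osc_{B_r(x)}u\le C_*r^\nu\qquad(x\in B_1,\ 0<r\le1),
\end{equation}
where $\nu\in(0,1]$ depends, for now, on all the data.

\begin{Prop}\label{exc}
Assume \eqref{nu}, and let $\beta=\min\{1/\log_2R,\ \alpha\nu/(2+2g_0)\}$ with $R$ from Proposition \ref{flat}. Then $E_u(x,r)\le C_*r^\beta$ for $x\in B_{1/2}$ and $0<r\le1/2$.
\end{Prop}

\begin{proof}
Put $d_x=1-d(x,0)$. For $0<r_1<1/2$ let
\[
M=\sup\big\{d_x^{1+\beta}r^{-\beta}E_u(x,r):\ x\in B_1,\ r_1\le r\le d_x\big\}.
\]
This is finite because $E_u(x,r)\le M_0/r$. We must bound $M$ independently of $r_1$, and may assume $M\ge2$. Choose $(x_0,r)$ at which the quantity exceeds $M/2$, and put $\lambda=E_u(x_0,r)$ and $\theta=r/d_{x_0}$. Then
\begin{equation}\label{choice}
\frac{M\theta^\beta}{2d_{x_0}}<\lambda\le\frac{M_0}r .
\end{equation}
So $M\le2M_0\theta^{-1-\beta}$, and it suffices to bound $\theta$ from below. We may assume $\theta\le1/(4R)$.

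Let $\ell$ be an optimal affine function on $B_r(x_0)$, with slope $q$, and define
\[
v(y)=\frac{(u-\ell)(x)}{\lambda r},\qquad x=x_0(r\circ y),\quad y\in B_{2R}.
\]
Then $|v|\le1$ in $B_1$ and $E_v(0,1)=1$. If $y\in B_R$ and $1\le s\le R$, then $d_x\ge d_{x_0}/2\ge sr$. The definition of $M$ and \eqref{choice} therefore give
\[
E_v(y,s)=E_u(x,sr)/\lambda\le2^{2+\beta}R^\beta\le16 .
\]
Let $\A,h,\mu$ be defined by \eqref{norm} with $A_0=A(x_0,u(x_0),\cdot)$. By Proposition \ref{flat}, $v$ is \emph{not} a $(1/R)$-solution.

On the other hand, $\X u(x)=q+\lambda\X v(y)$, and $\dvh(\A(\X v)+f)+b=0$ with
\[
f=\frac{A(x,u,\X u)-A_0(\X u)}{\lambda F(\mu)},\qquad b=\frac{rB(x,u,\X u)}{\lambda F(\mu)} .
\]
Summing \eqref{slope} over the radii $r,2r,4r,\dots,d_{x_0}$ gives $|q|\le C_*M/d_{x_0}$. With \eqref{choice}, this yields the first of the bounds
\[
\mu/\lambda\le C_*\theta^{-\beta},\qquad\mu\ge\theta^\beta,\qquad r\mu\le3\osc_{B_r(x_0)}u\le C_*\theta^\nu .
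\]
The second follows from \eqref{choice}, and the third from \eqref{slope}, \eqref{nu} and $r\le\theta$. In particular $g(\mu)\ge g(1)\theta^{\beta g_0}$. By \eqref{norm}, $g(|q|+\lambda t)/g(\mu)\le\max\{1,h(t)\}$. Hence
\[
\frac{1+g(|\X u|)}{\lambda F(\mu)}=\frac\mu\lambda\cdot\frac{1+g(|\X u|)}{g(\mu)}\le C_*\theta^{-\beta(1+g_0)}\big(1+h(|\X v|)\big).
\]
For $y\in B_{2R}$ we also have
\[
d(x,x_0)^\alpha+|u(x)-u(x_0)|^\alpha\le C_*\theta^{\alpha\nu},\qquad r|\X u|\le C_*\theta^\nu(1+|\X v|).
\]
Since $\beta(1+g_0)\le\alpha\nu/2$, the conditions \eqref{str} now show that $v$ is a $C_*\theta^{\alpha\nu/2}$-solution. Therefore $C_*\theta^{\alpha\nu/2}>1/R$, which is the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in B_{1/2}$. By Proposition \ref{exc} and \eqref{slope}, the slopes $q_u(x,r)$ converge as $r\to0$ to a vector $q(x)$, with $|q(x)|\le C_*$ and $|q_u(x,r)-q(x)|\le C_*r^\beta$. It follows that
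\[
|u(y)-u(x)-q(x)\cdot(y'-x')|\le C_*d(x,y)^{1+\beta}\qquad\text{for }y\in B_{1/2}(x),
\]
so $\X u(x)=q(x)$. For $x,y\in B_{1/8}$ and $r=d(x,y)$, apply \eqref{slope} to $B_r(x)\subset B_{2r}(y)$. This gives $|q(x)-q(y)|\le C_*r^\beta$.

We have proved the estimate of the theorem, for every $\Om'$, with an exponent depending on $\nu$. In particular $|\X u|\le C_*$ in $B_2$, so \eqref{nu} holds with $\nu=1$. Repeating the argument with $\nu=1$ gives the exponent $\beta=\min\{1/\log_2R,\ \alpha/(2+2g_0)\}$, which depends only on $n,\delta,g_0,\alpha,L$.
\end{proof}

\subsection{Proof of Theorem \ref{hom}}
We first remove the dependence on $\delta$. Let $\tilde g(t)=\int_0^tF(s)\,ds$. By \eqref{g}, $g\le g_0\tilde g$. Since $A(0)=0$, for a unit vector $e$ we have $\tilde g(t)\le\inp{A(te)}{e}\le Lg(t)$. So $\tilde g$ is comparable to $g$, and $t\tilde g'/\tilde g=g/\tilde g\in[1/L,g_0]$. Replacing $g,A,L$ by $\tilde g,LA,L^2g_0$, we may assume that structural constants depend only on $n,g_0,L$.

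By translation and dilation, assume $B_{r_0}=B_3$. For $x,xy\in B_1$, bound $|u(xy)-u(x)|$ by integrating $|\X u|$ along the left translate by $x$ of a geodesic from $0$ to $y$. This curve stays in $B_3$. Jensen's inequality and the right invariance of Lebesgue measure then give the Poincar\'e inequality
\[
\int_{B_1}G\big(|u-\{u\}_{B_1}|\big)\le C\int_{B_3}G(|\X u|).
\]
We may assume that the right side is positive. Define $\lambda$ by $G(\lambda)=K\fint_{B_3}G(|\X u|)$, with $K$ to be fixed, and put $v=(u-\{u\}_{B_1})/\lambda$. Then $v$ solves the equation with field $A(\lambda p)/g(\lambda)$ and growth function $h(t)=g(\lambda t)/g(\lambda)$, and
\[
\int_{B_1\cap\{|v|>1\}}\big(1+H(|v|)\big)\le2\int_{B_1}H(|v|)\le C/K .
\]
For a large structural $K$, Lemma \ref{dg}(a) applies to $\pm v-1$, with $b=0$, and gives $|v|\le2$ in $B_{1/4}$. Theorem \ref{main}, with $h$ in place of $g$ and $\alpha=L'=1$, now gives $\|\X v\|_{C^{0,\sigma}(B_{1/8})}\le C$ for a structural $\sigma$.

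For $r\le1/8$, the left side of \eqref{homest} is therefore at most $G(C\lambda r^\sigma)\le Cr^\sigma G(\lambda)$, as required. For $r>1/8$, \eqref{homest} follows from Jensen's inequality and the doubling property of $G$. \qed

\subsection{Concluding remarks}\label{rem}
\begin{enumerate}
\item The H\"older condition in \cite{Muk} is written with $|x-y|$. If this is read as Euclidean distance, it implies \eqref{str} on each bounded set, with a larger $L'$. Theorem \ref{main} then holds with the same $\beta$, and with a constant that also depends on the position of $\Om'$. Under that reading the extra dependence is unavoidable. In $\hh^1$, the function $u=k^{-1}\sin t$ solves \eqref{eq} with $A=p-\X u(x)$ and $B=0$. For $|x'-(0,k)|<1$ this field is Euclidean Lipschitz in $x$, uniformly in $k\ge1$. Yet $X_1u$ changes by $1$ within $d$-distance $2\pi/k$ of $(0,k,0)$.

\item We took $A$ to be $C^1$ in $p$, as in \cite[Section 4]{Muk}, but differentiability for $p\ne0$ is enough. In Proposition \ref{exc}, replace $A_0$ by a smooth average of the fields $N^{\mathsf T}(A_0(Np)-A_0(0))$ over matrices $N$ near the identity. The average is smooth for $p\neq0$ and is admissible for $g/2$ and $4L$. It differs from $A_0-A_0(0)$ by an arbitrarily small multiple of $g(|p|)$, and this difference can be included in $f$.

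\item The method of \cite{Zhong,MZ,Muk} also gives weighted integral estimates for $Tu$ and for second horizontal derivatives. The argument above does not recover them.
\end{enumerate}

\end{document}
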